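\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoA}{Theorem A1}
\newtheorem*{TheoAA}{Theorem A2}
\newtheorem*{TheoAAA}{Theorem A3}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{Gross}{Gross' lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\S}{\mathcal{S}}

\begin{document}

\title[Medians and hypercontractivity]{Medians and hypercontractivity \\ in group von Neumann algebras}
\author{Claude}
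\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Poisson semigroup of a free group is hypercontractive at the optimal time for all $1<p\le q<\infty$. Three points of a tree have exactly one median. As a consequence, the third moment of a self-adjoint polynomial is the trace of the cube of a matrix whose Hilbert--Schmidt norm is the Sobolev norm of the polynomial. The resulting $L_3$ inequality, applied to $f+\1$, yields the sharp logarithmic Sobolev inequality for $f$. A weighted form of the argument treats triangular and finite cyclic groups. This proves the main theorems of Junge, Palazuelos, Parcet and Perrin without a computer, and their optimal time estimates for all exponents.
\end{abstract}

\maketitle

\section*{{\bf Introduction and main results}}

Multiplying the Fourier coefficients of a periodic function by $\ee^{-t|n|}$ improves its integrability. Weissler \cite{W} showed that this operation is a contraction from $L_p(\mathbb{T})$ to $L_q(\mathbb{T})$ precisely when $\ee^{-2t}\le (p-1)/(q-1)$, the condition found by Bonami \cite{Bo} on two points. We are concerned with the same question when $\Z$ is replaced by another discrete group $\G$.

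Let $\lambda$ be the left regular representation of $\G$ and $\L(\G)$ the von Neumann algebra it generates. The trace $\tau(f)=\langle\delta_e,f\delta_e\rangle$ defines the norms $\|f\|_p=\tau(|f|^p)^{1/p}$, see \cite{PX}. A function $\psi:\G\to\R_+$ with $\psi(e)=0$ determines the semigroup
$$\S_{\psi,t}:\ \sum_{g}\widehat f(g)\lambda(g)\ \longmapsto\ \sum_{g}\ee^{-t\psi(g)}\widehat f(g)\lambda(g).$$
By Schoenberg's theorem, these maps are completely positive when $\psi$ is symmetric and conditionally negative. If $\psi$ is a word length $|\cdot|$ we write $\P_t$, and the expected analogue of Weissler's theorem is
\begin{equation}\label{H}
\|\P_t\|_{p\to q}\le 1\quad\Leftrightarrow\quad t\ge\frac12\log\frac{q-1}{p-1}\qquad(1<p\le q<\infty).\tag{H}
\end{equation}

Junge, Palazuelos, Parcet and Perrin \cite{JPPP} studied this problem for three families of groups by a computer-assisted combinatorial method. For free groups they proved \eqref{H} when $p=2$ and $q$ is even, with $q$ large if there are more than two generators. For $\F_2$ they also reached all exponents at $\log 3$ times the expected time. Other partial results appear in \cite{JPPPR}, and Ricard and Xu \cite{RX} settled the case $p=2$, $q\ge4$. The complete statement is due to Xie and Zhang \cite{XZ2}, and Yao \cite{Y2,Y3} has given further proofs. Our main purpose is to give a simpler one.

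\begin{TheoA}
The equivalence \eqref{H} holds for the free group $\F_n$, $1\le n\le\infty$.
\end{TheoA}

The second family consists of the triangular groups
$$\Delta_{\alpha\beta\gamma}=\big\langle a,b,c\,:\,a^2=b^2=c^2=(ab)^\alpha=(bc)^\beta=(ca)^\gamma=e\big\rangle.$$
For $\min(\alpha,\beta,\gamma)\ge 8$, the results of \cite{JPPP} are the same as for $\F_2$. We have not found the following stronger statement in the literature.

\begin{TheoAA}
The equivalence \eqref{H} holds for $\Delta_{\alpha\beta\gamma}$ if $\min(\alpha,\beta,\gamma)\ge6$.
\end{TheoAA}

For cyclic groups, \cite{JPPP} treats $n\ge6$, with the additional restriction $q\le n$ at the optimal time when $n$ is odd. The full result was obtained independently by Yao \cite{Y1} and by Xie and Zhang \cite{XZ1}.

\begin{TheoAAA}
The equivalence \eqref{H} holds for $\Z_n$ if $n\ge4$.
\end{TheoAAA}

Since $\log3>1$, these three statements contain the theorems with the same names in \cite{JPPP}. The proofs go through the Sobolev inequality
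\begin{equation}\label{S}
\|f\|_3^2\ \le\ \sum_{g\in\G}(1+|g|)\,|\widehat f(g)|^2\qquad(f\ge0).\tag{S}
\end{equation}
For a free group we write down a Hermitian matrix $K$ such that $\Tr K^3=\tau(f^3)$ and $\Tr K^2$ is the right hand side of \eqref{S}. Thus \eqref{S} is just the inequality $\Tr K^3\le(\Tr K^2)^{3/2}$. We then show that \eqref{S} for $f+\1$ implies the sharp logarithmic Sobolev inequality for $f$. These two steps are Lemmas \ref{median} and \ref{shift}. Together with Gross' standard argument, they form the whole proof of Theorem A1.

The closest earlier proof is that of Xie and Zhang \cite{XZ2}. They center $f$, split it into homogeneous parts, and bound each triple product by Haagerup's cancellation estimate \cite{Ha}. The resulting numerical sum is controlled, in two pieces, by the Hilbert--Schmidt norm of a scalar Hankel matrix. The bound is then inserted in the cubic majorant of Frank and Ivanisvili \cite{FI}, at a scale computed from the mean and the energy of $f$. We use the same majorant and the same freedom of scale. Our matrix $K$ is a counterpart of their Hankel matrix indexed by the group itself, and \eqref{S} can also be recovered from their third moment bound. The simplification is that $K$ computes the third moment exactly, and that the shift by $\1$ uses nothing about it beyond \eqref{S}. The homogeneous decomposition, the cancellation estimate, the centering and the two-term bound are no longer needed.

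Theorems A2 and A3 need more work, because a triangle in a graph with loops may have no median. For completeness we also prove the remaining theorem of \cite{JPPP}, which concerns general lengths and non-optimal times.

\begin{TheoB}
Assume that $\sigma=\inf_{g\ne e}\psi(g)>0$ and that $|\{g:\psi(g)\le R\}|\le C\rho^R$ for all $R>0$. If $\psi$ is symmetric and conditionally negative, there is $\beta\ge1$ such that
$$\|\S_{\psi,t}\|_{p\to q}\le1\quad\mbox{for}\quad t\ge\frac{\beta}{2\sigma}\log\frac{q-1}{p-1}\quad\mbox{and}\quad 1<p\le q<\infty.$$
For $(p,q)=(2,4)$ the conclusion holds without these last two assumptions on $\psi$.
\end{TheoB}

\section{{\bf The method}}

\subsection{Notation}
A polynomial is a finite sum $f=\sum_g\widehat f(g)\lambda(g)$. We write $f>0$ if $f$ is positive and invertible in $\L(\G)$. Set
$$Af=\sum_g\psi(g)\widehat f(g)\lambda(g),\qquad \E(f)=\sum_g\psi(g)|\widehat f(g)|^2,\qquad \Var(f)=\sum_{g\ne e}|\widehat f(g)|^2,$$
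and $\Ent(f)=\tau(f\log f)-\tau(f)\log\tau(f)$ for $f>0$. In Sections 1 and 2, $\psi$ is the word length. The word metric $d(x,y)=|x^{-1}y|$ is left invariant, and
$$[x,y]=\{v\in\G: d(x,v)+d(v,y)=d(x,y)\}.$$
A \emph{median} of $(x,y,z)$ is a point of $[x,y]\cap[y,z]\cap[z,x]$.

\subsection{Aim of the method}
The word length is conditionally negative for the groups in Theorems A1--A3, see Appendix B. By Gross' argument, recalled with its proof in Appendix A, \eqref{H} then follows from the logarithmic Sobolev inequality
\begin{equation}\label{LS}
\Ent(f^2)\le2\,\E(f)\qquad\mbox{for all polynomials } f>0.
\end{equation}

\subsection{Adding a constant}
Note that \eqref{S} reads $\|f\|_3^2\le\|f\|_2^2+\E(f)$.

\begin{lemma}\label{shift}
If \eqref{S} holds for all polynomials $f>0$, then so does \eqref{LS}.
\end{lemma}

\begin{proof}
The majorant of Frank and Ivanisvili can be written as
$$s^2\log s^2-s^2+1\ \le\ \tfrac23(s+1)^3-2(s+1)^2+\tfrac83\qquad(s>0).$$
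Indeed, both sides vanish at $s=1$ along with their derivatives, and their second derivatives are $4(1+\log s)\le4s$. As \eqref{LS} is homogeneous, we may multiply $f$ by a positive scalar so that $\|f+\1\|_3=2$. Using $m\log m\ge m-1$ for $m=\tau(f^2)$, then the majorant, and finally \eqref{S} for $f+\1$, we get
$$\Ent(f^2)\le\tau\big(f^2\log f^2-f^2+\1\big)\le2\big(4-\|f+\1\|_2^2\big)\le2\,\E(f+\1)=2\,\E(f).\qedhere$$
\end{proof}

\subsection{The median matrix}

\begin{lemma}\label{median}
Assume that the Cayley graph of $\G$ is a tree. Given a self-adjoint polynomial $f$ and $x,y\in\G$, let
$$K(x,y)=\begin{cases}\widehat f(x^{-1}y)&\mbox{if } e\in[x,y],\\ 0&\mbox{otherwise.}\end{cases}$$
Then $K$ is a Hermitian matrix with finitely many nonzero entries, and
$$\Tr K^2=\|f\|_2^2+\E(f),\qquad \Tr K^3=\tau(f^3).$$
\end{lemma}

\begin{proof}
The matrix is Hermitian because $f=f^*$. The pairs $(x,y)$ with $x^{-1}y=g$ and $e\in[x,y]$ correspond, through $v=x^{-1}$, to the $|g|+1$ points $v\in[e,g]$. This gives the finiteness and the first identity. For the second, consider
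$$\widehat f(x^{-1}y)\,\widehat f(y^{-1}z)\,\widehat f(z^{-1}x),$$
which is invariant under left translation of $(x,y,z)$. Its sum over the triples with $x=e$ is $\tau(f^3)$, and its sum over the triples with median $e$ is $\Tr K^3$. A triple in a tree has exactly one median, so every orbit contains exactly one triple of each kind. The two sums are therefore equal.
\end{proof}

\section{{\bf Optimal time estimates}}

\subsection{Free groups}

\begin{proof}[Proof of Theorem A1]
Let $f>0$ be a polynomial. The eigenvalues of $K$ are real, so
$$\|f\|_3^3=\Tr K^3\le(\Tr K^2)^{3/2}=\big(\|f\|_2^2+\E(f)\big)^{3/2}.$$
This is \eqref{S}. Lemma \ref{shift} gives \eqref{LS}, and hence \eqref{H}.
\end{proof}

\subsection{Triples without a median}
Let $\G$ be generated by a symmetric set of $D\ge2$ elements, none of them equal to $e$. Assume that there are no $3$-loops, that is, no product of three generators is $e$. We call $v$ \emph{critical} for $(x,y)$ if no neighbour of $v$ is strictly closer than $v$ to both $x$ and $y$. Every point of $[x,y]$ is critical. Define
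$$\omega_v(x,y)=\begin{cases}1&\mbox{if } v\in[x,y],\\ 1/2&\mbox{if $v\notin[x,y]$, $v$ is critical for $(x,y)$ and $d(x,y)\ge2$,}\\ 0&\mbox{otherwise,}\end{cases}$$
and put $N(g)=\sum_{v\ne e,g}\omega_v(e,g)^2$. We assume these numbers are finite. Note that $N(g)=0$ when $|g|\le1$.

\begin{proposition}\label{loops}
Every polynomial $f>0$ satisfies
$$\|f\|_3^2\ \le\ |\widehat f(e)|^2+\sum_{g\ne e}\Big(2+\frac{D-1}{D}N(g)\Big)|\widehat f(g)|^2.$$
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}\label{cover}
\sum_{v\in\G}\omega_v(x,y)\,\omega_v(y,z)\,\omega_v(z,x)\ge1\qquad(x,y,z\in\G).
\end{equation}
This is clear if the triple has a median, so assume it has none. Then its points are distinct. Moreover at most one side has length $1$, since the common vertex of two such sides would be a median, there being no $3$-loops. Hence we may suppose that $d(y,z)\ge2$ and $d(z,x)\ge2$. Let $x'$ be a point of $[x,y]\cap[x,z]$ farthest from $x$. It is critical for $(y,z)$, because a neighbour closer to both $y$ and $z$ would lie in $[x,y]\cap[x,z]$ and be farther from $x$. Thus $x'$ contributes $1/2$ to \eqref{cover}. So does the analogous point $y'\in[y,x]\cap[y,z]$. Finally $x'\ne y'$, since otherwise it would be a median. This proves the claim.

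Let $K(x,y)=\omega_e(x,y)|\widehat f(x^{-1}y)|$, a real symmetric matrix with finitely many nonzero entries. Summing over orbits as in Lemma \ref{median} and using \eqref{cover}, we obtain $\tau(f^3)\le\Tr K^3$.

Set $\G_0=\{e\}$. Choose a geodesic word for every $g\ne e$, and partition $\G\setminus\{e\}$ into $\G_1,\dots,\G_D$ according to the first letter. If $x,y\in\G_i$ with $i\ge1$, then $e$ is not critical for $(x,y)$, so $K(x,y)=0$. Let $M_{ij}$ be the Hilbert--Schmidt norm of the block of $K$ on $\G_i\times\G_j$. Then $\Tr K^3\le\Tr M^3$, and
$$M=\begin{pmatrix}|\widehat f(e)|&\xi^{\mathrm t}\\ \xi&H\end{pmatrix},\qquad |\xi|^2=\Var(f),\qquad \Tr H^2=\sum_gN(g)|\widehat f(g)|^2,$$
where $H$ is a symmetric $D\times D$ matrix with zero diagonal. Write $H=H_+-H_-$ for its decomposition into positive and negative parts. Since $\Tr H=0$, the rank of $H_-$ is at most $D-1$, and
$$\Tr H_+^2\le(\Tr H_+)^2=(\Tr H_-)^2\le(D-1)\Tr H_-^2.$$
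Therefore $\Tr H_+^2\le\frac{D-1}{D}\Tr H^2$, a bound familiar from spectral graph theory \cite{AL}. Replacing $H$ by $H_+$ in $M$ gives a matrix $M'\ge M$, whose ordered eigenvalues dominate those of $M$. We conclude that
$$\tau(f^3)\le\Tr (M')^3\le\big(\Tr (M')^2\big)^{3/2}=\big(|\widehat f(e)|^2+2\Var(f)+\Tr H_+^2\big)^{3/2}.\qedhere$$
\end{proof}

\subsection{Triangular groups}
Let $\G=\Delta_{\alpha\beta\gamma}$ with $\min(\alpha,\beta,\gamma)\ge6$. Here $D=3$, and there are no $3$-loops because all relations have even length. We use the standard description of $\G$ as a reflection group, see \cite{Da}. Its elements are the tiles of a tessellation of the hyperbolic plane by triangles with angles $\pi/\alpha,\pi/\beta,\pi/\gamma$, and neighbours are tiles with a common side. The tiles are cut out by a locally finite family of lines, called walls, and each vertex lies on $\alpha$, $\beta$ or $\gamma$ walls. The distance between two tiles is the number of walls separating them.

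\begin{lemma}\label{count}
We have $N(g)\le\frac37(|g|^2-1)$ for all $g\ne e$.
\end{lemma}

\begin{proof}
Let $k=|g|\ge2$. Among the tiles other than $e$ and $g$, let $C$ be the number of those critical for $(e,g)$ and $I$ the number of those in $[e,g]$. Then $N(g)=\frac14C+\frac34I$.

Let $v\ne e,g$ be critical. Some neighbour of $v$ is closer to $e$. The wall $\ell_1$ between $v$ and this neighbour separates $v$ from $e$, but not from $g$. Likewise, some side of $v$ lies on a wall $\ell_2$ which separates $v$ from $g$, but not from $e$. Thus $\ell_1$ and $\ell_2$ are two of the $k$ walls separating $e$ from $g$, and they meet at a vertex of $v$. The ordered pair $(\ell_1,\ell_2)$ determines $v$: it is the tile at the tip of the quadrant lying on the side of $\ell_1$ that contains $g$ and on the side of $\ell_2$ that contains $e$. Hence $C\le k(k-1)$.

A tile is in $[e,g]$ if and only if no wall separates it from both $e$ and $g$. So these tiles fill the open convex set $\Omega$ obtained by intersecting all open half-planes that are bounded by a wall and contain the interiors of $e$ and $g$. The walls meeting $\Omega$ are exactly the $k$ separating ones. Adding them one at a time, we see that they cut $\Omega$ into $1+k+\sum_w(m_w-1)$ pieces. Here $w$ runs over the vertices in $\Omega$, and $m_w\ge6$ is the number of walls through $w$, all of which meet $\Omega$. Two lines cross at most once, so $\sum_wm_w(m_w-1)\le k(k-1)$. It follows that $I=k-1$ if $k\le5$, and that $I\le(k-1)(1+k/6)$ in general. Consequently
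$$\frac{N(g)}{k-1}\le\frac{k+3}{4}\quad(2\le k\le5),\qquad\quad \frac{N(g)}{k-1}\le\frac{3k+6}{8}\quad(k\ge6).$$
In its own range, each bound is at most $\frac37(k+1)$.
\end{proof}

By Proposition \ref{loops} and Lemma \ref{count}, every polynomial $f>0$ satisfies
\begin{equation}\label{S2}
\|f\|_3^2\le\|f\|_2^2+\tfrac57\Var(f)+\tfrac27\|Af\|_2^2.
\end{equation}
The weight is now quadratic in the length, so Lemma \ref{shift} does not apply. Instead we apply \eqref{S2} to $f+\1$ in order to bound the derivative of the entropy along the semigroup. Differentiating $2\E(f)-\Ent(f^2)$ in this way is the scheme used by Yao in \cite{Y3}, with a different estimate of the derivative.

\begin{lemma}\label{second}
If $f>0$ is a polynomial with $\|f\|_2=1$, then $\|f\log f\|_2\le\|Af\|_2$.
\end{lemma}

\begin{proof}
Let $u=\|f+\1\|_3$ and $\delta=\|f-\1\|_2^2$, so that $\|f+\1\|_2^2=4-\delta$. Apply \eqref{S2} to $f+\1$. Bounding $\Var(f)$ first by $\|Af\|_2^2$ and then by $\delta$, we find
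\begin{equation}\label{theta}
\theta\,(u^2-4)\le\|Af\|_2^2-\delta
\end{equation}
for $\theta=1$ and for $\theta=7/2$. Hence \eqref{theta} holds for every $\theta\in[1,7/2]$.

Suppose that $u\le5/2$. Then $\theta=u+\frac4{u+2}$ is admissible, and $\theta(u^2-4)=u^3-8$. We have $|\log s|\le|s-1|/\sqrt s$, which is a form of $|y|\le|\sinh y|$. We also have $(s-1)^3=(s+1)^3-8-6(s^2-1)$. Since $\tau(f^2)=1$, these give
$$\|f\log f\|_2^2\le\tau\big(f(f-\1)^2\big)=\delta+\tau\big((f-\1)^3\big)=\delta+u^3-8\le\|Af\|_2^2.$$

Suppose that $u\ge5/2$. From $\log y\le y/\ee$, applied to $y=s^{1/3}$ if $s\ge1$ and to $y=s^{-2/3}$ if $s\le1$, we get $s^{2/3}|\log s|\le\frac3{\ee}(s+1)$. As $9/\ee^2<5/4$, H\"older's inequality with exponents $3/2$ and $3$ yields
$$\|f\log f\|_2^2\le\tfrac54\,\tau\big((f+\1)^2f^{2/3}\big)\le\tfrac54u^2\le\tfrac72(u^2-4)\le\|Af\|_2^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem A2]
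Given a polynomial $f>0$, let $f_t=\P_tf$, which is again a positive invertible polynomial. By the Cauchy--Schwarz inequality and Lemma \ref{second} for $f_t/\|f_t\|_2$,
$$\frac{d}{dt}\Ent(f_t^2)=-4\,\tau\Big((Af_t)\,f_t\log\frac{f_t}{\|f_t\|_2}\Big)\ge-4\|Af_t\|_2^2=2\frac d{dt}\E(f_t).$$
Thus $\Ent(f_t^2)-2\E(f_t)$ is nondecreasing. It tends to $0$ as $t\to\infty$, because $f_t\to\tau(f)\1$ in norm. Its value at $t=0$ is therefore at most $0$, which is \eqref{LS}.
\end{proof}

\subsection{Finite cyclic groups}

\begin{proof}[Proof of Theorem A3]
Here $D=2$, and there are no $3$-loops because $n\ge4$. By Proposition \ref{loops} and Lemma \ref{shift}, it suffices to show that $N(k)\le2(k-1)$ for $2\le k\le n/2$; negative $k$ follow by symmetry. If $k=n/2$, the interval $[0,k]$ is the whole group and $N(k)=2(k-1)$. If $k<n/2$, the interval has $k-1$ interior points. Consider a point $v$ outside it, so that $k<v<n$. If $v\le n/2$ then $v-1$ is closer to both $0$ and $k$, and if $v\ge n/2+k$ then $v+1$ is. So at most $k$ of these points are critical, and $N(k)\le k-1+k/4\le2(k-1)$.
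\end{proof}

\section{{\bf Poisson-like lengths}}

As in \cite{RX}, we separate the mean and bound the remainder in operator norm. As in \cite{JPPP}, we then extrapolate from $(p,q)=(2,4)$.

\begin{proof}[Proof of Theorem B]
By the growth condition and dominated convergence, there is $t_0>0$ with $\sum_{g\ne e}\ee^{-2t_0\psi(g)}\le1/4$. Let $\beta=2\sigma t_0$ and note that $\beta\ge\log4>1$. For a polynomial $f$ and $t\ge t_0$, write $\S_{\psi,t}f=a\1+h$ with $a=\widehat f(e)$. By the Cauchy--Schwarz inequality, $\delta=\|h\|_\infty$ satisfies $4\delta^2\le\Var(f)$. The terms of degree one in $h$ have trace zero, so
$$\|a\1+h\|_4^4\le|a|^4+6|a|^2\delta^2+4|a|\delta^3+\delta^4\le(|a|^2+4\delta^2)^2\le\|f\|_2^4.$$
This proves the last assertion.

For real $s$ the maps $\S_{\psi,is}$ are unitary on $L_2$. Stein's interpolation theorem thus gives $\|\S_{\psi,t}f\|_{q(t)}\le\|f\|_2$ for $0\le t\le t_0$ and $q(t)=4/(2-t/t_0)$. Assume now that $\psi$ is symmetric and conditionally negative. Differentiating at $t=0$ by means of \eqref{derivative} below, we obtain $\Ent(f^2)\le4t_0\E(f)$ for all polynomials $f>0$. Gross' lemma with $c=2t_0$ completes the proof.
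\end{proof}

\section*{{\bf Appendix}}

\subsection*{A. Logarithmic Sobolev inequalities}
The following is classical \cite{Gr,OZ}. We include a proof to show that polynomials suffice. The reduction to positive elements goes back to \cite{CL} and is taken in the form given in \cite{RX}.

\begin{Gross}
Let $\psi$ be symmetric and conditionally negative. Assume that $\Ent(f^2)\le2c\,\E(f)$ for all polynomials $f>0$, where $c>0$. Then $\|\S_{\psi,t}\|_{p\to q}\le1$ whenever $1<p\le q<\infty$ and $t\ge\frac c2\log\frac{q-1}{p-1}$.
\end{Gross}

\begin{proof}
Fix a polynomial $f>0$ with spectrum in a compact interval $J\subset(0,\infty)$. Let $\phi$ be a real polynomial in one variable, positive on $J$, and let $\chi$ be a primitive of $(\phi')^2$. By the Cauchy--Schwarz inequality, $(\phi(a)-\phi(b))^2\le(a-b)(\chi(a)-\chi(b))$. Let $x=\sum_ia_ie_i$ be self-adjoint with finitely many spectral projections $e_i$. The numbers $\mu_{ij}=\tau(e_i\S_{\psi,t}e_j)$ are nonnegative and symmetric, and for any real functions $F_1,F_2$
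$$\tau\big(F_1(x)(\mathrm{id}-\S_{\psi,t})F_2(x)\big)=\frac12\sum_{i,j}\mu_{ij}\big(F_1(a_i)-F_1(a_j)\big)\big(F_2(a_i)-F_2(a_j)\big).$$
Hence $\tau(\phi(x)(\mathrm{id}-\S_{\psi,t})\phi(x))\le\tau(\chi(x)(\mathrm{id}-\S_{\psi,t})x)$. By norm approximation this also holds for $x=f$. Dividing by $t$ and letting $t\to0$ gives $\E(\phi(f))\le\tau(\chi(f)Af)$. We apply the hypothesis to $\phi(f)$ and let $\phi$ tend to $s\mapsto s^{q/2}$ in $C^1(J)$. This yields
$$\Ent(f^q)\le\frac{c\,q^2}{2(q-1)}\,\tau(f^{q-1}Af)\qquad(1<q<\infty).$$
For $f_t=\S_{\psi,t}f$ and any differentiable $q=q(t)$, we have
\begin{equation}\label{derivative}
\tau(f_t^q)\,\frac d{dt}\log\|f_t\|_q=\frac{q'}{q^2}\Ent(f_t^q)-\tau(f_t^{q-1}Af_t).\tag{A.1}
\end{equation}
This is nonpositive for $q(t)=1+(p-1)\ee^{2t/c}$, which proves $\|\S_{\psi,t}f\|_q\le\|f\|_p$ in the stated range.

If $f$ is an arbitrary polynomial, $|f|$ and $|f^*|$ are norm limits of positive invertible polynomials, so they satisfy the same estimate. Applying $\S_{\psi,t}$ entrywise to the positive matrix $\left(\begin{smallmatrix}|f^*|&f\\ f^*&|f|\end{smallmatrix}\right)$ shows that $\S_{\psi,t}f=(\S_{\psi,t}|f^*|)^{1/2}\,w\,(\S_{\psi,t}|f|)^{1/2}$ for some contraction $w\in\L(\G)$. H\"older's inequality and the density of polynomials in $L_p$ finish the proof.
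\end{proof}

With $c=1$, this shows that \eqref{LS} implies the sufficiency in \eqref{H}. For the necessity, take $h=\lambda(s)+\lambda(s)^*$ with $|s|=1$. Then $\P_th=\ee^{-t}h$ and
$$\|\1+\varepsilon h\|_p=1+\tfrac{p-1}2\,\varepsilon^2\tau(h^2)+O(\varepsilon^3).$$
So $\|\P_t\|_{p\to q}\le1$ forces $(q-1)\ee^{-2t}\le p-1$.

\subsection*{B. Conditional negativity of the word lengths}
In each case $d(x,y)=\|b(x)-b(y)\|^2$ for a map $b$ into a real Hilbert space, and therefore $\sum_{x,y}\overline{a_x}a_y\,d(x,y)=-2\|\sum_xa_xb(x)\|^2\le0$ whenever $\sum_xa_x=0$. For $\F_n$, let $b(x)$ be the indicator of the set of edges between $e$ and $x$, as in \cite{Ha}. For $\Delta_{\alpha\beta\gamma}$, take the indicator of the set of walls separating $e$ from $x$, as in \cite{BJS}. For $\Z_n$, take $2^{-1/2}$ times the indicator of the arc $[x,x+n/2)$ in $L_2(\R/n\Z)$ with Lebesgue measure.

\end{document}
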